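# Layered Ising models: Schur functions decide magnetic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak, Hongler and Mahfouf expressed the magnetization $M_m$ in the $2m$-th column of a layered planar Ising model through Hankel determinants of a spectral measure $\nu$. They asked for necessary and sufficient conditions on $\nu$ for $\liminf M_m=0$ and for $\limsup M_m=0$. We answer both questions for arbitrary ferromagnetic couplings. Decoupling a chiral quantum walk at the given column produces two scalar Schur functions, and a single integral $I_m$ built from them satisfies $1+I_m\le M_m^{-2}\le e^{I_m}$. Up to universal factors, $I_m$ is an explicit series in two classical extremal sequences of $\nu$. For couplings bounded away from zero, $\liminf M_m=0$ holds exactly when $0\in\operatorname{supp}\nu$. The same series decides which layered models in the whole plane are spontaneously magnetized. As an application we construct a nearest-neighbour planar ferromagnet with analytic quasi-periodic couplings whose magnetization jumps at the critical temperature.

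## I. Introduction

A planar Ising model is called layered if its couplings vary in one direction only. Such models were introduced to study the effect of inhomogeneity on a phase transition, with random layers [1], periodic layers [2] and later aperiodic ones [3]. Their behaviour can differ greatly from that of the homogeneous model [3,4]. For a spin on the boundary, order is decided by the convergence of an elementary series [5]. A spin in the bulk is much harder to treat, because its expectation is a determinant whose size grows with the distance to the boundary.

Chelkak, Hongler and Mahfouf [6] made this a problem about orthogonal polynomials. For the zig-zag layered model in a half-plane they wrote the magnetization $M_m$ as a ratio of Hankel determinants of a measure $\nu$ on $[0,1]$. They noted the lack of asymptotic results for general $\nu$, especially singular continuous ones, and asked for necessary and sufficient conditions on $\nu$ for

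$$\text{(a)}\ \ \liminf_{m\to\infty}M_m=0,\qquad\qquad \text{(b)}\ \ \limsup_{m\to\infty}M_m=0 .$$

To our knowledge the problem has remained open. This paper solves it.

The method comes from the work of Cedzich, Geib, Grünbaum, Velázquez, Werner and Werner on topological phases of quantum walks [7]. They decouple a walk into two halves and replace each half by a Schur function, which inherits the symmetries of the walk. The phase is then read off from the values of these functions at the symmetry protected points. This needs no translation invariance, but it does need an essential spectral gap. Questions (a) and (b) are difficult precisely when the gap is absent. We therefore keep the two Schur functions along a whole radius ending at the protected point. Their values on this radius determine the magnetization, which is log-convex in each of the two underlying measures. This has the following consequences:

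- The magnetization obeys $1+I_m\le M_m^{-2}\le e^{I_m}$, where $I_m$ is a bilinear pairing of the two halves (Theorem IV.2).
- Both (a) and (b) are characterized, for every $\nu$, by an explicit series $S_m$ (Theorem V.2).
- If the couplings are bounded away from zero, (a) is equivalent to $0\in\operatorname{supp}\nu$ (Theorem VI.1).
- For quasi-periodic couplings with one frequency and bounded variation, the magnetization vanishes at the critical point. With two frequencies it can jump there, even for analytic couplings arbitrarily close to a constant (Theorem VII.3).

The last result should be compared with [8], where weak quasi-periodic modulations with Diophantine frequencies are shown to preserve the critical exponents of the energy correlations. Order at the critical point was known for boundary spins of certain aperiodic models [9]. In our example the bulk magnetization per site jumps.

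Several ingredients are classical. The integral $I_m$ is the lowest-order form of the quantity that governs Anderson's orthogonality catastrophe [10]. The convexity comes from the parallel sum of matrices [11]. Lemma III.2 is a version of Kac's estimate for strings [12], and the doubling sequences of Sect. V are a standard device in interpolation theory [13]. The frequencies in Sect. VII are chosen as in Yoccoz's counterexample to the Denjoy–Koksma inequality on the two-torus [14].

Sect. II summarizes the setting of [6], and Sect. III introduces the Schur functions. The bounds on $M_m$ are proved in Sect. IV and turned into conditions on $\nu$ in Sects. V and VI. Sect. VII treats regularly varying measures, the whole plane and quasi-periodic couplings.

## II. Magnetization of layered Ising models

Consider the square lattice rotated by $\pi/4$, with columns $C_0,C_1,C_2,\dots$. Every edge between $C_{p-1}$ and $C_p$ carries a coupling $K_p>0$. At inverse temperature $\beta$ define $\theta_p\in(0,\pi/2)$ and the **potential** $V$ by

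$$\cot\theta_p=\sinh(2\beta K_p),\qquad V_0=0,\qquad V_p-V_{p-1}=\log\cot\theta_p. \tag{1}$$

We impose plus boundary conditions on $C_0$ and at infinity, and write $M_m$ for the expectation of a spin in $C_{2m}$.

Put

$$t_{2k-1}=\cos\theta_{2k-1}\cos\theta_{2k},\qquad t_{2k}=\sin\theta_{2k}\sin\theta_{2k+1}.$$

Let $D$ be the lower bidiagonal operator on $\ell^2(\mathbb N)$ with $D_{kk}=t_{2k-1}$ and $D_{k+1,k}=t_{2k}$. Let $\nu$ be the spectral measure of the first basis vector $e_1$ for the Jacobi matrix $J=DD^*$. We denote by $P_m$ the projection onto the first $m$ coordinates, and set $\mathrm H_m[\mu]=\det\big(\int\lambda^{i+j}d\mu\big)_{i,j=0}^{m-1}$.

**Theorem II.1** ([6, Theorem 1.1]). *For all couplings and all $m\ge1$,*

$$M_m=\frac{\det P_mJ^{1/2}P_m}{t_1t_3\cdots t_{2m-1}}=\frac{\mathrm H_m[\lambda^{1/2}\nu]}{\big(\mathrm H_m[\nu]\,\mathrm H_m[\lambda\nu]\big)^{1/2}}. \tag{2}$$

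In [6] the off-diagonal entries of $J$ are negative. Conjugation by $\operatorname{diag}((-1)^k)$ removes these signs without affecting $\nu$ or (2).

Our conditions involve two extremal sequences of $\nu$. Set $x_0=y_0=0$ and, with maxima over nonzero real polynomials,

$$x_m=\max_{\deg p<m}\frac{p(0)^2}{\int p^2\,d\nu},\qquad y_m=\max_{\deg p<m}\frac{\big(\int p\,d\nu\big)^2}{\int\lambda\,p^2\,d\nu}. \tag{3}$$

Thus $1/x_m$ is the Christoffel function of $\nu$ at the origin. Define also the **Stieltjes parameters** by $\ell_1=1$ and $\ell_n\ell_{n+1}=t_n^{-2}$.

**Proposition II.2.** *With $c=\sin^2\theta_1$,*

$$\begin{aligned}x_k-x_{k-1}&=\ell_{2k-1}=c\,\big(e^{2V_{2k-2}}+e^{2V_{2k-1}}\big),\\ y_k-y_{k-1}&=\ell_{2k}=c^{-1}\big(e^{-2V_{2k-1}}+e^{-2V_{2k}}\big).\end{aligned} \tag{4}$$

*Proof.* By (1), the right-hand sides satisfy the recursion defining $\ell_n$.

Let $p_k$ be the orthonormal polynomials of $\nu$. The sequence $(p_{k-1}(0))_{k\ge1}$ is annihilated by the matrix $J$. Since $D$ is injective on sequences, it is also annihilated by $D^*$. Hence $t_{2k-1}p_{k-1}(0)+t_{2k}p_k(0)=0$, so $p_k(0)^2=\ell_{2k+1}$. The first line follows from $x_m=\sum_{k<m}p_k(0)^2$.

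The triangular matrix inverse of $D$ has entries

$$(D^{-1})_{kj}=(-1)^{k-j}\sqrt{\ell_{2k}\ell_{2j-1}},\qquad j\le k. \tag{5}$$

With $D_L=P_mDP_m$ we have $P_mJP_m=D_LD_L^*$. Therefore $y_m=\langle e_1,(P_mJP_m)^{-1}e_1\rangle=\|D_L^{-1}e_1\|^2=\sum_{k\le m}\ell_{2k}$. ∎

## III. Schur functions

Let $H$ be the Jacobi matrix with zero diagonal and off-diagonal entries $t_1,t_2,\dots$, in a basis $\delta_1,\delta_2,\dots$. With respect to odd and even sites,

$$H=\begin{pmatrix}0&D\\ D^*&0\end{pmatrix}.$$

Its Cayley transform $W=(1+iH)(1-iH)^{-1}$ is a quantum walk in the sense of [7]. It has the chiral symmetry $\gamma W\gamma=W^*$, where $\gamma\delta_n=(-1)^n\delta_n$. The protected point $1$ of $W$ corresponds to the endpoint $\lambda=0$ for $\nu$.

Fix $m$. Setting $t_{2m}=0$ decouples $H$ into $H_L\oplus H_R$, with $H_L$ acting on the first $2m$ sites. Let $\rho_L$ be the spectral measure of $\ell_{2m}^{-1/2}\delta_{2m}$ for $|H_L|$, and $\rho_R$ that of $\ell_{2m+1}^{-1/2}\delta_{2m+1}$ for $|H_R|$. For a finite positive measure $\rho$ on $[0,\infty)$ write

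$$Z_\rho(s)=\int\frac{s\,d\rho(E)}{s^2+E^2},\qquad s>0,$$

and abbreviate $Z_{L}=Z_{\rho_L}$, $Z_R=Z_{\rho_R}$.

These are the left and right Schur functions of [7] in other coordinates. Indeed, the range of $W-W_L\oplus W_R$ is spanned by $(1-iH_L)^{-1}\delta_{2m}$ and $(1-iH_R)^{-1}\delta_{2m+1}$. By chiral symmetry, the Schur functions $f_{L/R}$ of these vectors with respect to $W_{L/R}$ are real on $(-1,1)$ and satisfy

$$\frac{1+zf_{L/R}(z)}{1-zf_{L/R}(z)}=\frac{Z_{L/R}(s)}{Z_{L/R}(1)},\qquad z=\frac{1-s}{1+s}.$$

We work with $Z_{L/R}$ because they are linear in the measures. Define the pairing

$$\langle Z_\rho,Z_\sigma\rangle=\iint\frac{d\rho(E)\,d\sigma(E')}{(E+E')^2},\qquad\qquad I_m=\langle Z_L,Z_R\rangle. \tag{6}$$

In an essential gap, a Schur function of this kind has $f(1)=1$ if its measure has an atom at zero, and $f(1)=-1$ otherwise. The pairing of two such functions is infinite exactly when both values are $+1$. So (6) refines the boundary values used in [7], and it remains meaningful without a gap.

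We will use finite truncations. Replace $D$ by $P_NDP_N$ and let $N\to\infty$. The truncations and their adjoints are uniformly bounded and converge strongly. Hence the first expression in (2) converges, and $\rho_R$ converges weakly. Since $D_L$ is invertible, $\rho_L$ has finite support in $(0,\infty)$. Thus $I_m$ and $Z_R(s)$ converge as well.

The function associated with a single atom, of mass $1/a$ at $(ab)^{-1/2}$, is

$$\zeta_{a,b}(s)=\Big(as+\frac1{bs}\Big)^{-1}.$$

**Lemma III.1.**

(i) *If $Z_\sigma\le Z_{\sigma'}$ on $(0,\infty)$, then $\langle Z_\rho,Z_\sigma\rangle\le\langle Z_\rho,Z_{\sigma'}\rangle$ for every $\rho$.*

(ii) *The pairing $\langle\zeta_{a,b},Z_\sigma\rangle$ lies between $\frac12$ and $1$ times $\sqrt{b/a}\;Z_\sigma\big((ab)^{-1/2}\big)$.*

*Proof.* Differentiate the identity

$$\int_0^\infty\frac{s^2\,ds}{(s^2+E^2)(s^2+E'^2)}=\frac{\pi}{2(E+E')}$$

with respect to $E>0$, and integrate over $\sigma$. This gives

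$$\int\frac{d\sigma(E')}{(E+E')^2}=\frac4\pi\int_0^\infty\frac{E\,s\,Z_\sigma(s)}{(s^2+E^2)^2}\,ds. \tag{7}$$

For $E=0$ the left-hand side equals $\lim_{s\downarrow0}Z_\sigma(s)/s$. Both expressions are monotone in $Z_\sigma$, which proves (i). Statement (ii) follows from $E^2+E'^2\le(E+E')^2\le2(E^2+E'^2)$. ∎

Up to a constant, each of our two functions is an envelope of single-atom functions.

**Lemma III.2.** *For every $s>0$,*

$$1\le\frac{Z_L(s)}{\max_{0\le j<m}\zeta_{y_m-y_j,\;x_m-x_j}(s)}\le4,\qquad 1\le\frac{Z_R(s)}{\sup_{k>m}\zeta_{x_k-x_m,\;y_k-y_m}(s)}\le4 .$$

*Proof.* We may assume that $D$ is finite. Let $H_n$ be the restriction of $H$ to the sites $\ge n$, and put $Z_n=\ell_n^{-1}\langle\delta_n,(s+iH_n)^{-1}\delta_n\rangle$. Chiral symmetry gives $Z_{2m+1}=Z_R$. The Schur complement formula gives $1/Z_n=\ell_ns+Z_{n+1}$. Hence

$$\frac1{Z_R}=a_1s+\cfrac1{b_1s+\cfrac1{a_2s+\cdots+\cfrac1{b_rs}}},\qquad a_i=\ell_{2m+2i-1},\quad b_i=\ell_{2m+2i}.$$

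The same formula holds for $Z_L$ with $r=m$, $a_i=\ell_{2m-2i+2}$ and $b_i=\ell_{2m-2i+1}$. By induction on $r$, this continued fraction equals

$$\min\Big\{\sum_{i=1}^r\Big(a_is\,v_i^2+\frac{(v_i-v_{i+1})^2}{b_is}\Big):\ v_1=1,\ v_{r+1}=0\Big\}.$$

Let $A_k$ and $B_k$ be the partial sums of the $a_i$ and the $b_i$. The choice $v_i=\max(1-B_{i-1}/B_k,0)$ shows that the minimum is at most $A_ks+1/(B_ks)$ for every $k$.

Conversely, given $v$, let $k$ be the first index with $v_{k+1}\le\frac12$. By Cauchy–Schwarz, the terms with $i\le k$ add up to at least $\frac14\big(A_ks+1/(B_ks)\big)$. The partial sums are identified by (4). ∎

The solution of the problem now rests on three facts:

(A) $M_m$ depends only on the pair $(Z_L,Z_R)$, and it is symmetric in the two arguments.

(B) $\log M_m$ is convex in each argument.

(C) The pairing (6) respects pointwise inequalities, so it can be estimated from the envelopes in Lemma III.2.

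We have just proved (C). The next section proves (A) and (B).

## IV. Schur representation of the magnetization $M_m$

Let $\rho$ and $\sigma$ be positive measures with finite support in $(0,\infty)$. Let $A$ be multiplication by $E$ on $L^2(\rho)$, and let $u$ be the constant function $1$. Define

$$\Phi(\rho,\sigma)=\det A\cdot\det\Big[\frac2\pi\int_0^\infty\big(A^2+s^2+sZ_\sigma(s)\,uu^*\big)^{-1}ds\Big]. \tag{8}$$

**Proposition IV.1.**

(i) *$\Phi(\rho,\sigma)=\Phi(\sigma,\rho)$, and $M_m=\Phi(\rho_L,\rho_R)$ for every finite truncation of $D$ with $N>m$.*

(ii) *$\log\Phi$ is convex in each argument.*

(iii) *If $\rho$ and $\sigma$ are single atoms, then $\Phi(\rho,\sigma)=\big(1+\langle Z_\rho,Z_\sigma\rangle\big)^{-1/2}$.*

*Proof.* (i) Consider any real block matrix

$$D=\begin{pmatrix}D_L&0\\ vu^*&D_R\end{pmatrix},\qquad \det D_L>0,\quad\det D_R>0.$$

Suppose that $u$ is cyclic for $A=(D_L^*D_L)^{1/2}$ with spectral measure $\rho$, and that $v$ is cyclic for $B=(D_RD_R^*)^{1/2}$ with spectral measure $\sigma$. Every pair $(\rho,\sigma)$ arises in this way from diagonal $D_L$ and $D_R$. Our bidiagonal matrix has this form with $u=\ell_{2m}^{-1/2}e_m$ and $v=\ell_{2m+1}^{-1/2}e_{m+1}$, and it gives the pair $(\rho_L,\rho_R)$.

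The polar factor $O=D(D^*D)^{-1/2}=(DD^*)^{-1/2}D$ is orthogonal with determinant one. By Jacobi's identity for complementary minors, $\det O_{LL}=\det O_{RR}$. Since $D$ is block triangular,

$$O_{LL}=D_L\big[(D^*D)^{-1/2}\big]_{LL},\qquad O_{RR}=\big[(DD^*)^{-1/2}\big]_{RR}\,D_R .$$

Taking Schur complements gives

$$\begin{aligned}\big[(D^*D+s^2)^{-1}\big]_{LL}&=\big(A^2+s^2+sZ_\sigma(s)\,uu^*\big)^{-1},\\ \big[(DD^*+s^2)^{-1}\big]_{RR}&=\big(B^2+s^2+sZ_\rho(s)\,vv^*\big)^{-1}.\end{aligned}$$

Here we used $1-X(X^*X+s^2)^{-1}X^*=s^2(XX^*+s^2)^{-1}$ with $X=D_R$ and $X=D_L^*$. The formula $T^{-1/2}=\frac2\pi\int_0^\infty(T+s^2)^{-1}ds$ now yields $\det O_{LL}=\Phi(\rho,\sigma)$ and $\det O_{RR}=\Phi(\sigma,\rho)$. This proves the symmetry.

Finally, $J^{1/2}=OD^*$ implies $P_mJ^{1/2}P_m=O_{LL}D_L^*$. So (2) says that $M_m=\det O_{LL}$.

(ii) The positive matrix $T_\sigma(s)=A^2+s^2+sZ_\sigma(s)uu^*$ is affine in $\sigma$. Put $R_\sigma=\big(\int_0^\infty T_\sigma(s)^{-1}ds\big)^{-1}$. For every vector $\xi$,

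$$\langle\xi,R_\sigma\xi\rangle=\min\Big\{\int_0^\infty\langle\eta(s),T_\sigma(s)\eta(s)\rangle\,ds:\ \int_0^\infty\eta(s)\,ds=\xi\Big\},$$

as one sees by expanding around $\eta(s)=T_\sigma(s)^{-1}R_\sigma\xi$. A minimum of affine functions is concave, so $\sigma\mapsto R_\sigma$ is matrix concave. The function $\log\det$ is increasing and concave on positive matrices. Hence $\log\Phi=\text{const}-\log\det R_\sigma$ is convex in $\sigma$. Convexity in $\rho$ follows from (i).

(iii) In this case

$$D=\begin{pmatrix}a&0\\h&b\end{pmatrix},\qquad O=\frac1{\sqrt{(a+b)^2+h^2}}\begin{pmatrix}a+b&-h\\h&a+b\end{pmatrix},$$

because this $O$ is orthogonal and $O^*D$ is positive definite. The pairing equals $h^2/(a+b)^2$, and $\Phi=O_{11}$. ∎

We can now prove the central inequality.

**Theorem IV.2.** *For all couplings and all $m\ge1$,*

$$1+I_m\ \le\ M_m^{-2}\ \le\ e^{I_m}.$$

*Proof.* It suffices to treat finite truncations.

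The function $\varphi(\tau)=\log\Phi(\rho_L,\tau\rho_R)$ is convex on $[0,\infty)$, and $\varphi(0)=0$. Since $sZ_R(s)$ is bounded, we may differentiate (8) under the integral. By (7),

$$\varphi'(0)=-\frac2\pi\int_0^\infty sZ_R(s)\,\big\langle u,A(A^2+s^2)^{-2}u\big\rangle\,ds=-\frac{I_m}2 .$$

Thus $\log M_m=\varphi(1)\ge-I_m/2$.

For the other inequality, note that $\Phi$ itself is convex in each argument. Rescale each atom of $\rho_R$ so that its pairing with $\rho_L$ equals $I_m$, and call the results $\sigma_i$. By linearity of the pairing, $\rho_R$ is a convex combination of the $\sigma_i$. Hence $M_m\le\Phi(\rho_L,\sigma_i)$ for some $i$. In the same way, $\rho_L$ is a convex combination of single atoms whose pairing with this $\sigma_i$ equals $I_m$. Proposition IV.1(iii) then gives $M_m\le(1+I_m)^{-1/2}$. ∎

The two bounds agree to first order in $I_m$, and the left one is an equality for single atoms. They do not determine decay exponents. They do determine exactly along which subsequences $M_m$ tends to zero.

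## V. A criterion in terms of the spectral measure

We now express $I_m$ through the sequences (3).

**Definition V.1.** For $0\le j<m$ let

$$w_m(j)=\sup_{k>m}\Big(\frac{x_k-x_m}{x_m-x_j}+\frac{y_m-y_j}{y_k-y_m}\Big)^{-1}.$$

A set $\mathcal C\subset\{0,\dots,m-1\}$ is a **chain** if all $j'<j$ in $\mathcal C$ satisfy

$$x_m-x_{j'}\ge2(x_m-x_j)\quad\text{and}\quad y_m-y_{j'}\ge2(y_m-y_j).$$

We put

$$S_m=\max_{\mathcal C\text{ chain}}\ \sum_{j\in\mathcal C}w_m(j).$$

**Theorem V.2.** *For all couplings and all $m\ge1$ we have $S_m/16\le I_m\le96\,S_m$, and hence*

$$e^{-48S_m}\le M_m\le\big(1+S_m/16\big)^{-1/2}. \tag{9}$$

*In particular:*

(a) *$\liminf M_m=0$ if and only if $\sup_mS_m=\infty$.*

(b) *$\limsup M_m=0$ if and only if $S_m\to\infty$.*

*Proof.* Write $a_j=y_m-y_j$, $b_j=x_m-x_j$ and $\zeta_j=\zeta_{a_j,b_j}$. We have

$$\sqrt{b/a}\;\zeta_{a',b'}\big((ab)^{-1/2}\big)=\big(a'/b+a/b'\big)^{-1}.$$

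Lemmas III.1(ii) and III.2 therefore give

$$\tfrac12w_m(j)\le\langle\zeta_j,Z_R\rangle\le4w_m(j). \tag{10}$$

*Lower bound.* Let $\mathcal C$ be a chain and fix $s$. The number $\min(1/(a_js),\,b_js)$ lies between $\zeta_j(s)$ and $2\zeta_j(s)$. Split $\mathcal C$ in two according to which entry attains this minimum. In each part the minima are separated by factors of at least two, so their sum is at most twice the largest. Hence

$$\sum_{j\in\mathcal C}\zeta_j\le8\max_j\zeta_j\le8Z_L .$$

Lemma III.1(i) and (10) give $S_m\le16I_m$.

*Upper bound.* Put $j_1=m-1$. As long as possible, let $j_{i+1}$ be the largest $j$ with $a_j\ge2a_{j_i}$ and $b_j\ge2b_{j_i}$. This splits $\{0,\dots,m-1\}$ into blocks $j_{i+1}<j\le j_i$, the last of which extends down to $0$. Let $j_i'$ be the smallest index in the $i$-th block with $a_j<2a_{j_i}$.

Every $j$ in the $i$-th block satisfies $b_j<2b_{j_i}$ or $a_j<2a_{j_i}$. In the first case $\zeta_j\le2\zeta_{j_i}$, because $a_j\ge a_{j_i}$. In the second case $\zeta_j\le2\zeta_{j_i'}$, because $b_j\le b_{j_i'}$ and $a_{j_i'}<2a_j$. By Lemma III.2,

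$$Z_L\le8\sum_i\big(\zeta_{j_i}+\zeta_{j_i'}\big).$$

The $j_i$ form a chain. Since $j'_{i+2}\le j_{i+2}<j_{i+1}<j_i'$, the $j_i'$ with $i$ odd form a chain, and so do those with $i$ even. Lemma III.1(i) and (10) give $I_m\le8\cdot4\cdot3\,S_m$.

Now (9) follows from Theorem IV.2. Each $S_m$ is finite, so (a) and (b) follow from (9). ∎

For constant critical couplings, $x_m$ and $y_m$ are linear in $m$, and $S_m$ is of order $\log m$. If $\nu$ has an atom at zero, then $x_m\to1/\nu(\{0\})$ and $y_m\to\infty$, so the single term $w_m(0)$ already diverges. Order can thus be destroyed by many scales together or by one scale alone.

## VI. Uniform order and the spectral gap

Under a mild assumption, condition (a) takes a much simpler form.

**Theorem VI.1.** *Suppose that $\inf_pK_p>0$. Then $\liminf M_m=0$ if and only if $0\in\operatorname{supp}\nu$.*

The spectral type of $\nu$ plays no role here. One implication is immediate and needs no assumption. If $\operatorname{supp}\nu\subset[\varepsilon,1]$ with $\varepsilon>0$, then $D_LD_L^*\ge\varepsilon$. Hence $I_m\le t_{2m}^2/\varepsilon$, and $M_m\ge e^{-1/(2\varepsilon)}$.

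The converse does need an assumption. Every sequence $0<t_n\le\frac12$ comes from angles $\theta_p$, found recursively from $\theta_1=\pi/4$. Let $t_n\to0$, with each $t_{2m}$ below the least singular value of $P_mDP_m$. Then $J$ is compact, so $0\in\operatorname{supp}\nu$, and yet $I_m\le1$ for all $m$.

For the rest of this section suppose that $\inf K_p>0$, that $0\in\operatorname{supp}\nu$, and that $S_m\le\Lambda$ for all $m$. We will reach a contradiction.

### A. A limiting staircase

Join the **vertices** $(x_k,y_k)$ by a staircase whose $k$-th **step** runs from $(x_{k-1},y_{k-1})$ right to $(x_k,y_{k-1})$ and then up to $(x_k,y_k)$. The width times the height of this step is $t_{2k-1}^{-2}$. By assumption these products are bounded.

For points $A,P,B$ in this order on a nondecreasing curve, with $A_1<P_1$ and $P_2<B_2$, put

$$Q(A,P,B)=\frac{B_1-P_1}{P_1-A_1}+\frac{P_2-A_2}{B_2-P_2}.$$

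This quantity is unchanged by translations and by separate rescalings of the axes. It does not increase when $A$ or $B$ moves left or up, or when $P$ moves right or down. Every point of the staircase can be moved left or up to a vertex. Since $w_m(j)\le S_m\le\Lambda$,

$$Q(A,P,B)\ge1/\Lambda \tag{11}$$

holds on the staircase whenever $P$ is a vertex.

**Lemma VI.2.** *Suitably rescaled arcs of the staircase converge to the graph of a continuous, strictly increasing function $F$ on an open interval. Inequality (11) holds for all triples on this graph, and every point of the graph is a limit of rescaled vertices.*

*Proof.* The weighted Hardy inequality [15] says that the triangular matrix (5) is bounded on $\ell^2$ if and only if $\sup_k\big(\sum_{j\le k}\ell_{2j-1}\big)\big(\sum_{i\ge k}\ell_{2i}\big)<\infty$. Since $J$ is not invertible, it follows that

$$h_N=\max_{k\le N}x_k(y_N-y_{k-1})\longrightarrow\infty .$$

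Let $k$ attain this maximum, and use the coordinates

$$X=\frac x{x_k}-1,\qquad Y=\frac{y-y_{k-1}}{y_N-y_{k-1}}.$$

The first $N$ steps then run from the line $X=-1$ through the origin to the line $Y=1$. By maximality they satisfy $(1+X)(1-Y)\le1$. So a subarc from $X=-\frac12$ to $Y=\frac12$ lies in $[-1,1]^2$. Parametrized by $X+Y$, these subarcs are uniformly Lipschitz. A subsequence converges to a nondecreasing curve $\Gamma$ from $X=-\frac12$ through the origin to $Y=\frac12$. After rescaling, width times height is $O(1/h_N)$ for every step.

Take a triple $A,P,B$ on $\Gamma$ with $A_1<P_1$ and $P_2<B_2$, and approximate it by $A^N,P^N,B^N$. Along a subsequence, the width or the height of the step containing $P^N$ tends to zero. In the first case replace $P^N$ by the initial vertex of its step, and in the second case by the final vertex. Up to an error $o(1)$, this moves $P^N$ down or right. For large $N$ the new point still lies between $A^N$ and $B^N$. Passing to the limit proves (11) on $\Gamma$.

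Suppose that $\Gamma$ contained a vertical segment with $X>-\frac12$. Take a maximal one, with lower end $P$ and upper end $B$, and let $A\to P$ along $\Gamma$. Then $Q\to0$, contradicting (11). A horizontal segment with $Y<\frac12$ is excluded in the same way, by taking its right end as $P$ and letting $B\to P$.

So near the origin $\Gamma$ is the graph of a continuous, strictly increasing function. The steps approaching this graph shrink to points, since otherwise it would contain a horizontal or vertical segment. ∎

### B. Proof of Theorem VI.1

Apply (11) at abscissas $X$, $X+r$, $X+(1+\delta)r$ with $0<\delta\le1/(2\Lambda)$. This gives

$$F(X+(1+\delta)r)-F(X)\le(1+2\Lambda)\big(F(X+r)-F(X)\big).$$

By iteration there is $\Lambda'\ge1$, depending only on $\Lambda$, such that the increments $\Delta_1,\Delta_2,\dots$ of $F$ over consecutive intervals of equal length satisfy $\Delta_{i+1}\le\Lambda'\Delta_i$.

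Every compact interval in the domain of $F$ contains three consecutive intervals of equal length with $\Delta_3\ge\Delta_1/2$. Otherwise, dividing it into $n$ equal parts would bound its total increment by $2(\Delta_1+\Delta_2)$, which tends to zero as $n\to\infty$. For such a triple, each outer interval carries at least the fraction $c=1/(6\Lambda'^2)$ of $\Delta_1+\Delta_2+\Delta_3$.

Repeat the construction inside the middle interval, indefinitely. Let $A^{(i)}$ and $B^{(i)}$ be the points of the graph over the two ends of the $i$-th triple. Let $P$ be the point over the intersection of all the middle intervals. Then

$$Q\big(A^{(i)},P,B^{(i)}\big)\le2+1/c\qquad\text{for all }i.$$

Both coordinates of $P-A^{(i)}$ are positive and tend to zero. Given $r$, we can therefore select $r$ indices along which both coordinates drop by a factor of at least three each time.

By Lemma VI.2, the selected $2r+1$ points are limits of vertices. For $N$ large, let $m$ be the index of the vertex approximating $P$. The vertices approximating the selected $A^{(i)}$ form a chain, so $S_m\ge r/(3+1/c)$. For large $r$ this contradicts $S_m\le\Lambda$. Theorem V.2(a) completes the proof. ∎

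## VII. Further examples

### A. Regularly varying measures

The following sufficient condition for (b) involves only the distribution function of $\nu$. It applies to singular continuous and pure point measures as well as to absolutely continuous ones.

**Corollary VII.1.** *If $\nu([0,\lambda])$ is regularly varying at $0$ with index $a\in(0,1)$, then $M_m\to0$.*

*Proof.* The recursion $1/Z_n=\ell_ns+Z_{n+1}$, started at $n=1$, identifies $\nu$ as the spectral measure of the string with masses $\ell_{2k+1}$ at the positions $y_k$. By Kasahara's theorem [16], the hypothesis implies that the mass function $y\mapsto\sum_{y_k\le y}\ell_{2k+1}$ is regularly varying at infinity with index $b=a/(1-a)$.

Consequently $x_{k+1}/x_k\to1$ and $y_{k+1}/y_k\to1$. After division of the axes by $x_m$ and $y_m$, every point $(Y^b,Y)$ with $Y>0$ is a limit of vertices as $m\to\infty$. The $m$-th vertex is $P=(1,1)$.

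Take $A^{(i)}$ and $B^{(i)}$ on this curve at $Y=1-4^{-i}$ and $Y=1+4^{-i}$. Then $Q(A^{(i)},P,B^{(i)})\to2$. As in Sect. VI B, any $r$ consecutive large values of $i$ give $\liminf S_m\ge r/3$. Hence $S_m\to\infty$. ∎

### B. The whole plane

Now let the couplings $K_p$ be indexed by $p\in\mathbb Z$, with $V$ as in (1). Let $M$ be the expectation of a spin in $C_0$ in the plus state of the whole plane. For $j<0$ put

$$w(j)=\sup_{k>0}\left(\frac{\sum_{0\le p<2k}e^{2V_p}}{\sum_{2j\le p<0}e^{2V_p}}+\frac{\sum_{2j<p\le0}e^{-2V_p}}{\sum_{0<p\le2k}e^{-2V_p}}\right)^{-1}. \tag{12}$$

A finite set of negative integers is a chain if both sums involving $j$ at least double from each element to the next smaller one. Let $S$ be the supremum of $\sum_{j\in\mathcal C}w(j)$ over all chains.

**Theorem VII.2.** *For arbitrary couplings, $e^{-48S}\le M\le(1+S/16)^{-1/2}$. In particular, $M>0$ if and only if $S<\infty$.*

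*Proof.* Fix the spins of $C_{-2N}$ to be plus. The expectation of a spin in $C_0$ becomes the half-plane magnetization $M_N$ for the shifted couplings. By monotonicity in the boundary condition it decreases to $M$ as $N\to\infty$. By (4), the corresponding $S_N$ is the maximum of $\sum w(j)$ over chains in $\{-N,\dots,-1\}$, which increases to $S$. Now use (9). ∎

Suppose that $V_p/p\to v$ as $p\to\pm\infty$. If $v<0$, both ratios in (12) tend to zero as $j\to-\infty$ and $k\to\infty$, so $M=0$. If $v>0$, then $\sum_{p<0}e^{2V_p}<\infty$. In that case $w$ is bounded and chains have bounded length, so $M>0$. The remaining case $v=0$ is the critical one.

### C. Quasi-periodic couplings

Let $K_p=K(\omega+p\alpha)$ with $\omega\in\mathbb R^d/\mathbb Z^d$ and $1,\alpha_1,\dots,\alpha_d$ rationally independent. Assume that $K$ is Riemann integrable and bounded away from zero. Then $V_p/p\to\int\log\sinh(2\beta K)$ for every $\omega$. This integral vanishes at a unique $\beta_c$. By the preceding remark, $M=0$ for $\beta<\beta_c$ and $M>0$ for $\beta>\beta_c$.

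**Theorem VII.3.**

(i) *If $d=1$ and $K$ has bounded variation, then $M=0$ at $\beta_c$ for every $\omega$.*

(ii) *For $d=2$ there are a frequency $\alpha$ and a real analytic $K$, uniformly as close to a constant as desired, such that $M>0$ at $\beta_c$ for almost every $\omega$.*

By the ergodic theorem, the magnetization per site equals $\int M\,d\omega$ for almost every $\omega$. In case (ii) it therefore jumps from zero to a positive value at $\beta_c$.

*Proof of (i).* Let $q$ be a continued fraction denominator of $\alpha$. The Denjoy–Koksma inequality [17] bounds every Birkhoff sum of length $q$ of a mean-zero function by its total variation. At $\beta_c$ it gives $|V_{p+q}-V_p|\le C$ for all $p$, with $C$ independent of $q$.

Taking $j=-q$ and $k=q$ in (12), we find $w(-q)\ge\frac12e^{-4C}$. Since $|V_{-q}|\le C$ for infinitely many $q$, both series $\sum_{p<0}e^{\pm2V_p}$ diverge. So the numbers $-q$ contain arbitrarily long chains, and $S=\infty$. ∎

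*Proof of (ii).* We build $V$ as a sum of sawtooth waves with long ascents and short descents. Write $\|u\|$ for the distance from $u$ to $\mathbb Z$.

*Construction.* For $r\ge2$ let $g_r$ be a trigonometric polynomial of period one with

$$g_r'(u)=c_r-\cos^{2d_r}(\pi u),\qquad c_r=\int_0^1\cos^{2d_r}(\pi u)\,du\ge\frac1{2d_r+1}.$$

It satisfies $|g_r'|\le1$ and has exactly two critical points per period. Choose the degree $d_r$ so large that $g_r'(u)\ge c_r/2$ whenever $\|u\|\ge1/(2r^2)$.

Let $n_1,n_2,\dots$ be positive integers, each dividing the next, with $n_{r+1}\ge2rn_r$. Fix $\eta\in(0,1)$ and put

$$\alpha_1=\sum_{r\text{ odd}}\frac1{n_r},\qquad\alpha_2=\sum_{r\text{ even}}\frac1{n_r},\qquad\frac1{N_r}=\sum_{i\ge1}\frac{n_r}{n_{r+2i}},$$

$$\varepsilon_r=\eta\,e^{-rd_rn_r},\qquad\kappa_r=\frac{\varepsilon_rc_r}4,\qquad\Omega_r=\sum_{2\le i\le r}N_i .$$

We read the indices of $\alpha$ and $\omega$ modulo two. Then $n_r\alpha_r\equiv1/N_r$ modulo one, and $n_{r+2}/(2n_r)\le N_r\le n_{r+2}/n_r$. The numbers $\Omega_{r-1}$ and $1/\kappa_{r+1}$ are bounded in terms of $n_1,\dots,n_{r+1}$. So we can choose each $n_{r+2}$ large enough that

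$$r+\Omega_{r-1}+1/\kappa_{r+1}\le\log N_r\qquad(r\ge2). \tag{13}$$

The numbers $1,\alpha_1,\alpha_2$ are rationally independent. Indeed, let $a\alpha_1+b\alpha_2\in\mathbb Z$ with integers $a,b$. Multiplying by $n_r$ for large odd $r$ gives $a(1+o(1))n_r/n_{r+2}+b(1+o(1))n_r/n_{r+1}=0$, which forces $b=a=0$.

Define $K$ by $\sinh2K=e^\phi$, where

$$\phi(\omega)=\sum_{r\ge2}\varepsilon_rN_r\big[g_r(n_r\omega_r)-g_r(n_r\omega_r-1/N_r)\big].$$

The $r$-th term is a mean-zero trigonometric polynomial of degree at most $d_rn_r$, bounded by $\varepsilon_r$. Hence $\phi$ is entire, $|\phi|\le\eta$ on the torus, and $\beta_c=1$. At $\beta=1$,

$$V_p=\sum_{r\ge2}\big(U_r(p)-U_r(0)\big),\qquad U_r(p)=\varepsilon_rN_r\,g_r(n_r\omega_r+p/N_r).$$

This formula extends $V$ to a $1$-Lipschitz function of real $p$. Each $U_r$ has period $N_r$ and oscillation at most $N_r$.

*Typical phases.* By Borel–Cantelli, almost every $\omega$ satisfies $\|n_r\omega_r\|\ge r^{-2}$ for all large $r$. Fix such an $\omega$. For large $r$ the following hold:

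- $U_r$ is strictly increasing on $|p|\le N_r/(2r^2)$.
- If $U_r$ is nondecreasing between $0$ and $p$, then $|U_r(p)-U_r(0)|\ge\kappa_r|p|$.

For the second statement, note that the corresponding interval of arguments of $g_r$ contains no integer. At least half of it therefore lies in $\|u\|\ge1/(2r^2)$.

*The main estimate.* We claim that every interval $[a,b]\ni0$ of sufficiently large length $L$ satisfies

$$\max_{[0,b]}V-\max_{[a,0]}V\ge\sqrt L\qquad\text{or}\qquad\min_{[0,b]}V-\min_{[a,0]}V\ge\sqrt L. \tag{14}$$

Let $r$ be the largest index for which $U_r$ fails to be nondecreasing on $[a,b]$. For large $L$ it exists, and it tends to infinity with $L$.

Suppose first that $L\ge N_r^{3/2}$. If $b\ge L/2$, then (13) gives, for all $p'\in[a,0]$,

$$V_b-V_{p'}\ge\frac{\kappa_{r+1}L}2-\Omega_r\ge\frac L{2\log L}-2L^{2/3}\ge\sqrt L .$$

This is the first alternative in (14). If $-a\ge L/2$, the same bound holds for $V_{p'}-V_a$ with $p'\in[0,b]$, which is the second alternative.

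Suppose next that $L<N_r^{3/2}$. If $U_r$ fails to be nondecreasing on $[0,b]$, that interval contains a global maximum $p\ge N_r/(2r^2)$ of $U_r$. Then for all $p'\in[a,0]$,

$$V_p-V_{p'}\ge\frac{\kappa_{r+1}N_r}{2r^2}-\Omega_{r-1}\ge\frac{N_r}{2\log^3N_r}-\log N_r\ge N_r^{3/4}\ge\sqrt L .$$

Otherwise $[a,0]$ contains a global minimum $p\le-N_r/(2r^2)$ of $U_r$. The same bound then holds for $V_{p'}-V_p$ with $p'\in[0,b]$. This proves (14).

*Conclusion.* Apply (14) to $[2j,2k]$, with $L=2(k-j)$. For large $|j|$ and every $k>0$, one of the two ratios in (12) is at least $L^{-1}e^{2\sqrt L-2}$. Hence

$$w(j)\le\sup_{L\ge2|j|}L\,e^{2-2\sqrt L}$$

for large $|j|$. Every $w(j)$ is finite, so $S\le\sum_jw(j)<\infty$. Theorem VII.2 gives $M>0$. ∎
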